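\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ml}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Large-time behaviors for the viscous Jordan-Moore-Gibson-Thompson equation beyond small amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the large-time behaviors for the one-dimensional viscous Jordan-Moore-Gibson-Thompson (JMGT) equation without assuming that the amplitude is small. A solution either blows up in finite time or converges in $L^2$ to two square waves, possibly zero, which have a universal height and move with the frozen sound speed. This holds for all data when $B/A=2\tau/(\delta+\tau)\leqslant2/3$, and for short pulses of arbitrary height for all values of the parameters. In both cases, data in an open dense set lead to blow-up or to decay, and the remaining data form exactly the boundary of the blow-up set. Every compact set of small diameter supports the limiting square wave of a smooth compactly supported solution. In every dimension we also construct global smooth solutions whose amplitude does not decay, so that their profile is not a diffusion-wave.

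\medskip
\noindent\textbf{AMS Classification (2020)} Primary: 35L75; Secondary: 35B40, 35B44, 35L60.
\end{abstract}

\section{Introduction}
\subsection{Background on the JMGT equation}
Sound of high intensity, such as therapeutic ultrasound, is shaped by the competition between nonlinearity and absorption. Kuznetsov's classical model for this competition relies on Fourier's law and transmits signals with infinite speed. Using Cattaneo's law instead, Jordan \cite{J} obtained what is now called the Jordan-Moore-Gibson-Thompson (JMGT) equation. Its Cauchy problem reads
\begin{equation}\label{JMGT}
\begin{cases}
\tau\psi_{ttt}+\psi_{tt}-\Delta\psi-b\Delta\psi_t=\partial_t\big(k\psi_t^2+|\nabla\psi|^2\big),&x\in\R^n,\ t>0,\\
(\psi,\psi_t,\psi_{tt})(0,x)=(\psi_0,\psi_1,\psi_2)(x),&x\in\R^n.
\end{cases}
\end{equation}
Here $\psi$ is the acoustic velocity potential, $\tau>0$ is the thermal relaxation, $k=B/(2A)>0$ measures the nonlinearity of the medium, and $b=\delta+\tau$. We always consider the viscous case, in which the diffusivity of sound $\delta$ is positive. Long waves then travel with speed $1$ and spread diffusively, whereas fronts travel with the \emph{frozen speed} $c=\sqrt{b/\tau}>1$.

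\subsection{Earlier studies on the JMGT equation}
Small solutions are well understood. Kaltenbacher, Lasiecka and Pospieszalska \cite{KLP} proved exponential decay for the Westervelt-type model on bounded domains. Racke and Said-Houari \cite{RS} obtained global (in time) solutions to \eqref{JMGT} for $n=3$, and Said-Houari \cite{SH} allowed the higher-order norms of the data to be large. Chen and Takeda \cite{CT}, whose paper is our starting point, proved global existence for all $n\geqslant1$ and identified diffusion-waves as large-time profiles. In all these results the amplitude is small. The large data admitted by Chen \cite{C} are complex-valued, with Fourier support in an octant.

In the opposite direction, Nikoli\'c and Winkler \cite{NW} proved $L^\infty$ blow-up for suitable large data of the Westervelt-type model on bounded domains. Blow-up has also been studied for the inviscid equation \cite{CLPQ}, for a fourth-order variant \cite{BD}, and for the hyperbolic Burgers equation \cite{E,J}. The survey \cite{K} gives further references.

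To our knowledge, the region between these two groups of results has not been described. Must a global solution be bounded? Must it decay? What separates decay from blow-up?

\subsection{Main purposes of this work}
The answers involve a family of exact solutions which the small data theory cannot see. Put
\[
a_*:=\frac{\delta}{kb+\tau}.
\]
For $\psi=\Phi(x\mp ct)$ the third-order terms in \eqref{JMGT} cancel, and the equation holds as soon as $\psi_t$ takes only the values $0$ and $a_*$. Hence every set $E$ of finite measure carries an undamped \emph{square wave} $\psi_t=a_*\one_E(x\mp ct)$.

Our first purpose is to show that, for $n=1$, nothing else survives as $t\to\infty$. Theorem \ref{Thm_Res} states that every global solution satisfies
\[
\psi_t(t,x)=a_*\one_{E_+}(x-ct)+a_*\one_{E_-}(x+ct)+o_{L^2}(1)
\]
with compact sets $E_\pm$, in each of the following situations:
\begin{itemize}
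\item the data are arbitrary, and $B/A=2\tau/(\delta+\tau)\leqslant2/3$;
\item the parameters and the amplitude of the data are arbitrary, and $(\psi_t,\psi_x,\tau\psi_{tt}-b\psi_{xx})$ is initially small in $L^2$, the smallness depending on the amplitude.
\end{itemize}
A perfect gas has $0<B/A\leqslant2/3$, so the first situation covers each such gas at one value of $\delta/\tau$. No a priori bound on the solution is assumed.

Our second purpose is to describe the threshold. Theorem \ref{Thm_Threshold} shows that generic data lead to blow-up or to decay, and that the data with $E_+\cup E_-\neq\emptyset$ form the boundary of the blow-up set. For short pulses it also gives the sharp critical amplitude.

Finally, Theorem \ref{Thm_Exist} shows that smooth compactly supported data do produce square waves. In every dimension it yields global smooth solutions whose amplitude does not decay. Thus the decay proved in \cite{CT} is a consequence of smallness and does not follow from global existence.

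The main new tools are a non-convex Lyapunov functional and the flux estimate which closes it (Proposition \ref{Prop_Lyap}). Several other ingredients are classical. A critical amplitude governed by a Riccati equation is familiar from acceleration waves \cite{CG}. Convergence of smooth solutions to discontinuous states under a non-convex functional was found by Novick-Cohen and Pego \cite{NP} for a viscous diffusion equation, although their states are stable and ours are not. We also use the compatibility condition for entropies of relaxation systems \cite{CLL}, a compensating multiplier in the manner of Shizuta and Kawashima \cite{SK}, and the principle that blow-up at negative energy yields bounds for global solutions (see \cite{G}).

\subsection{Notations}
Throughout the paper,
\[
\beta:=\frac{\delta}{b},\qquad\alpha:=\frac{2\tau}{\delta},\qquad\theta:=\frac{kb-\tau}{kb+\tau}\in(-1,1),\qquad f(y):=y^2-y.
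\]
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $X:=(C_0(\R)\cap L^2(\R))^3$, where $C_0$ consists of the continuous functions vanishing at infinity. The relation $u\lesssim v$ means $u\leqslant Cv$. Constants may always depend on $\tau,\delta,k$.

\section{Characteristic form and Lyapunov functional for the JMGT equation}
\subsection{Reduction to a system with three velocities}
Let $n=1$. We introduce
\[
r:=\frac{\psi_t-c\psi_x}{2a_*},\quad\ell:=\frac{\psi_t+c\psi_x}{2a_*},\quad S:=\frac{\tau\psi_{tt}-b\psi_{xx}}{\beta a_*},\quad m:=S+\frac{\beta\psi_t-k\psi_t^2-\psi_x^2}{\beta a_*}.
\]
Since $\psi_{tt}-\psi_{xx}=\beta\psi_{tt}+(\tau\psi_{tt}-b\psi_{xx})/b$, equation \eqref{JMGT} says that $m_t=-S/b$. By definition, $r_t+cr_x=\ell_t-c\ell_x=\beta S/(2\tau)$. Moreover $a_*(k+c^{-2})=\beta$, so that
\[
k\psi_t^2+\psi_x^2=\beta a_*(r^2+\ell^2+2\theta r\ell).
\]
Taking $\beta t/(2\tau)$ and $\beta x/(2\tau c)$ as new variables, again denoted by $t$ and $x$, we obtain
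\begin{equation}\label{Sys}
r_t+r_x=S,\qquad\ell_t-\ell_x=S,\qquad m_t=-\alpha S,\qquad S=m+f(r)+f(\ell)+2\theta r\ell.
\end{equation}
Statements about $\psi$ refer to the original variables, and statements about $U:=(r,\ell,m)$ to the new ones. The square waves become $(\one_E(x-t),0,0)$ and $(0,\one_E(x+t),0)$.

We take $U_0=U(0)\in X$, which means $(\psi_0',\psi_1,\tau\psi_2-b\psi_0'')\in X$. Integration along characteristics and the contraction principle give a unique maximal solution $U\in C([0,T_{\max}),X)$. It depends continuously on $U_0$, propagates with speed at most $1$, and keeps any Sobolev regularity of the data. This is our notion of solution. The potential $\psi$ is recovered from $(\ell-r)_t=(\ell+r)_x$. In view of
\begin{equation}\label{m_eq}
m_t+\alpha m=-\alpha\big(f(r)+f(\ell)+2\theta r\ell\big),
\end{equation}
a bound for $r,\ell$ implies a bound for $m$. If $T_{\max}<\infty$, then $(\psi_t,\psi_x)$ is therefore unbounded, and we say that the solution \emph{blows up}.

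\subsection{Preliminaries: Estimates along characteristics}
\begin{prop}\label{Prop_Trans}
Let $\lambda\neq\lambda'$ belong to $\{-1,0,1\}$. Let $w$ be a continuous solution to $w_t+\lambda w_x=F$, and let $H$ have Lipschitz constant $L$ on the range of $w$. Then
\[
\int_0^\Lambda\big|H\big(w(t_0+t,x_0+\lambda't)\big)\big|\dd t\leqslant\int_{|x-x_0|\leqslant2\Lambda}\big|H\big(w(t_0,x)\big)\big|\dd x+L\Lambda\|F\|_{L^2((t_0,t_0+\Lambda)\times\R)}.
\]
\end{prop}
\begin{proof}
With $x(t):=x_0+(\lambda'-\lambda)t$ we have
\[
w(t_0+t,x_0+\lambda't)=w(t_0,x(t))+\int_0^tF(t_0+t',x(t)+\lambda t')\dd t'.
\]
It remains to use $1\leqslant|x'(t)|\leqslant2$ and the Cauchy-Schwarz inequality.
\end{proof}

On a line $x=q+t$, the function $y=r$ solves $y'=f(y)+g_+$ with $g_+:=m+f(\ell)+2\theta r\ell$. On a line $x=q-t$, the function $\ell$ solves the same equation with $g_-:=m+f(r)+2\theta r\ell$.

Let $0<\nu\leqslant1/8$. We call a function $g(t)$ \emph{$\nu$-small} if $\int|g|\leqslant\nu/4$ over each interval of length at most $1$. We call $U$ \emph{$\nu$-decoupled} on a time interval if $g_\pm$ is $\nu$-small there on every line $x=q\pm t$.

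\begin{prop}\label{Prop_Ric}
Let $y'=f(y)+g$ on $[t_0,t_1)$, where $g$ is $\nu$-small.
\begin{description}
\item[(i)] If $y(t_0)\geqslant1+\nu$, then $t_1\leqslant t_0+6/\nu$.
\item[(ii)] If $y(t_0)\leqslant1-\nu$, then $y<1-\nu/2$ throughout.
\item[(iii)] We always have $y\geqslant\min\{y(t_0),0\}-1$.
\item[(iv)] If $t_1=\infty$ and $g\in L^2$, then $y(t)$ tends to $0$ or to $1$.
\end{description}
\end{prop}
\begin{proof}
(i) For $y\geqslant1+\nu/2$ we have $f(y)\geqslant\nu/2$ and $f(y)\geqslant\nu y^2/3$. While $y$ stays in this range,
\[
y(t)\geqslant1+\frac{3\nu}4+\int_{t_0}^t\Big(f(y)-\frac\nu4\Big)\geqslant1+\frac{3\nu}4+\frac\nu6\int_{t_0}^ty^2.
\]
Thus $y$ never leaves the range, and it becomes infinite within time $6/\nu$.

(ii) On $[1-\nu,1-\nu/2]$ we have $f\leqslant-\nu/4$. So $y$ gains at most $\nu/4$ during any stay in this interval, and cannot cross it.

(iii) This follows from $y'\geqslant-y-|g|$.

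(iv) For each $\nu'$, the function $g$ is eventually $\nu'$-small. Hence $\limsup y\leqslant1$ by (i). If $y\not\to1$, then (ii) shows that $1-y$ eventually has a positive lower bound, and $y'=-(1-y)y+g$ gives $y\to0$.
\end{proof}

\subsection{Lyapunov functional and flux estimates}
For a solution on a given time interval, let $r^*(q):=\sup_t|r(t,q+t)|$ and $\ell^*(q):=\sup_t|\ell(t,q-t)|$. We set
\begin{gather*}
N^2:=\sup_t\|U(t)\|_2^2+\sup_q\int(\ell^2+m^2)(t,q+t)\dd t+\sup_q\int(r^2+m^2)(t,q-t)\dd t,\\
D:=\iint S^2,\qquad I:=\|r^*\|_4^4+\|\ell^*\|_4^4,\qquad J:=\iint\big(f(r)^6+f(\ell)^6\big).
\end{gather*}
These quantities are finite on compact intervals.

\begin{prop}\label{Prop_Lyap}
Suppose that $|U|\leqslant M$ and $r,\ell\leqslant5/4$ on $[t_0,t_1]\times\R$. Then, with constants depending on $M$ but not on the interval,
\begin{align}
N^2+D&\lesssim\|U(t_0)\|_2^2+\theta^2N^2I,\label{Est_1}\\
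I+J&\lesssim(1+N^2)^2\big(\|U(t_0)\|_2^2+D\big).\label{Est_2}
\end{align}
\end{prop}
\begin{proof}
Let $G(y):=y+\frac\theta8(1-\cos4y)$. Then $\frac12\leqslant G'\leqslant\frac32$, $G'(0)=1$ and $G''(0)=2\theta$. We define
\[
\phi(y):=\int_0^yG(-f(z))\dd z,\qquad\chi(m):=\frac1\alpha\int_0^mG(z)\dd z,\qquad\eta:=\phi(r)+\phi(\ell)+\chi(m).
\]
For $y\leqslant1$ we have $\phi(y)\geqslant y^2/12$, and for $1\leqslant y\leqslant5/4$ we have $\phi(y)\geqslant\frac1{12}-\frac7{128}>0$. Under our assumptions, $\phi(r),\phi(\ell),\chi(m)$ are therefore comparable to $r^2,\ell^2,m^2$.

Since $m-S=-f(r)-f(\ell)-2\theta r\ell$, system \eqref{Sys} gives
\begin{equation}\label{Entropy}
\eta_t+\big(\phi(r)-\phi(\ell)\big)_x=-S\big(G(m)-G(m-S)\big)+SR\leqslant-\tfrac14S^2+R^2,
\end{equation}
where
\[
R:=G(-f(r))+G(-f(\ell))-G\big(-f(r)-f(\ell)-2\theta r\ell\big).
\]
The function $R$ vanishes if $\theta=0$, if $r=0$, or if $\ell=0$. Also $\partial_r\partial_\ell R(0,0)=2\theta-G''(0)=0$. Hence $R^2\lesssim\theta^2(r^4\ell^2+\ell^4r^2)$. Integrating first along characteristics, we find
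\begin{equation}\label{Inter}
\iint r^4(\ell^2+m^2)+\iint\ell^4(r^2+m^2)\leqslant N^2I.
\end{equation}
Now we integrate \eqref{Entropy} over $x\in\R$, over $x\geqslant q+t$, and over $x\leqslant q-t$. In the last two cases the outgoing fluxes are $2\phi(\ell)+\chi(m)$ and $2\phi(r)+\chi(m)$. Together with \eqref{Inter}, this proves \eqref{Est_1}.

Next, $-\int_0^yf^3$ is comparable to $y^4$ on $[-M,5/4]$, because $\int_1^{5/4}f^3<\frac1{140}=-\int_0^1f^3$. Differentiating this function along characteristics, we get
\[
I\lesssim\|U(t_0)\|_2^2+(DJ)^{1/2}.
\]
The formula for $S$ yields $|f(r)|\lesssim|S|+|\ell|+|m|$, and hence $f(r)^6\lesssim S^2+r^4(\ell^2+m^2)$. By symmetry and \eqref{Inter}, it follows that $J\lesssim D+N^2I$. Young's inequality now gives $I\lesssim\|U(t_0)\|_2^2+(1+N^2)D$, and \eqref{Est_2} follows.
\end{proof}

\section{A priori bounds for global (in time) solutions}
\subsection{Main result on global (in time) solutions}
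We work in one of the following two settings, each with an open set $\ml O\subset X$ of data.
\begin{description}
\item[(H1)] We have $B/A=2\tau/(\delta+\tau)\leqslant2/3$, that is, $\theta=0$ and $\alpha\leqslant1$. Here $\ml O=X$.
\item[(H2)] The numbers $\tau,\delta,k>0$ and $K\geqslant3$ are arbitrary. Here
\[
\ml O=\{U_0:\ \|U_0\|_\infty<K,\ \|U_0\|_2<\varepsilon(K,1/8)\},
\]
with $\varepsilon$ taken from Proposition \ref{Prop_Small} below.
\end{description}

\begin{theorem}\label{Thm_Apriori}
Assume (H1) or (H2), and let $U$ be a global solution with $U_0\in\ml O$. Then $|U|\leqslant M$, where $M$ is uniform for $U_0$ in bounded subsets of $\ml O$. Moreover, on some interval $[T_0,\infty)$ the solution is $\frac18$-decoupled and $N,D,I,J$ are finite.
\end{theorem}

The functional $\int\eta$ is not bounded from below. In both settings, the task is to show that a solution which leaves its region of coercivity for good must blow up. We treat (H2) first, since it is used for (H1).

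\subsection{Step A. Short pulses}
Under (H2), Theorem \ref{Thm_Apriori} is contained in the next statement, with $T_0=0$.

\begin{prop}\label{Prop_Small}
For $K\geqslant3$ and $0<\nu\leqslant1/8$ there is a positive $\varepsilon=\varepsilon(K,\nu)\leqslant\varepsilon(K,1/8)$ such that the following holds whenever $\|U_0\|_\infty<K$ and $\|U_0\|_2<\varepsilon$.
\begin{description}
\item[(i)] On any interval $[0,T]$ where $r,\ell\leqslant1+\nu$, the solution is $\nu$-decoupled, $|U|\leqslant M(K)$, and $N^2+D+I+J\leqslant C(K)\varepsilon^2$.
\item[(ii)] The solution is global if and only if $r,\ell<1+\nu$ as long as it exists.
\item[(iii)] If $r,\ell\leqslant1-\nu$ initially, then the solution is global and $r,\ell<1-\nu/2$.
\end{description}
\end{prop}
\begin{proof}
As long as we also have $r,\ell\geqslant-K-2$, equation \eqref{m_eq} gives $|U|\leqslant M(K)$. Proposition \ref{Prop_Lyap} and continuity with respect to the endpoint of the interval then yield $N^2+D+I+J\lesssim\varepsilon^2$. Since $|g_+|\lesssim|\ell|+|m|$ and $|g_-|\lesssim|r|+|m|$, the solution is $\nu$-decoupled for small $\varepsilon$. Proposition \ref{Prop_Ric}(iii) improves the lower bound to $-K-1$. This proves (i) and the ``if'' part of (ii). With Proposition \ref{Prop_Ric}(ii) it also proves (iii).

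Suppose now that $U$ is global and that $\max\{r,\ell\}\geqslant1+\nu$ somewhere, for the first time at $t_0\geqslant0$. Then $|U(t_0)|\leqslant M=M(K)$ and $\|U(t_0)\|_2\lesssim\varepsilon$. We put
\[
P_\pm(t):=\sup_x\max\{\pm r,\pm\ell\},\qquad P_0(t):=\|m(t)\|_\infty,
\]
and fix a large number $L>M+1$, depending only on $K$.

While $P_\pm\leqslant L$ and $t\leqslant t_0+7/\nu$, Gronwall's inequality gives $\|U\|_2+\|S\|_2\leqslant C_{L,\nu}\varepsilon$. By Proposition \ref{Prop_Trans}, the integral of the modulus of each component along a characteristic of another family is at most $C_{L,\nu}\varepsilon$. For small $\varepsilon$, the solution is therefore $\nu$-decoupled. Also $P_-\leqslant M+1$ by Proposition \ref{Prop_Ric}(iii), and $P_0\leqslant M+1$ by \eqref{m_eq}. Proposition \ref{Prop_Ric}(i) now produces a time $t_1$ with
\[
P_+(t_1)=L,\qquad P_-(t_1)\leqslant M+1,\qquad P_0(t_1)\leqslant M+1.
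\]

Because $|\theta|<1$, we have $S\geqslant c_1(r^2+\ell^2)-C_1-|m|$ with $c_1>0$. The functions $P_\pm,P_0$ are locally Lipschitz. Evaluating the equations at extremal points, we obtain almost everywhere on $\{P_+>0\}$ that
\[
P_+'\geqslant c_1P_+^2-C_1-P_0,\qquad P_-'\leqslant-c_1P_-^2+C_1+P_0,\qquad P_0'\leqslant C_2(1+P_+^2+P_-^2).
\]
Let $C_3:=12C_2/c_1$, and consider an interval starting at $t_1$ on which
\[
P_+\geqslant L/2,\qquad P_-\leqslant2P_+,\qquad P_0\leqslant2C_3P_+.
\]
For large $L$ we have there $P_+'\geqslant\frac{c_1}2P_+^2$ and $P_0'\leqslant C_3P_+'$, and $P_-'<0$ whenever $P_-\geqslant P_+$. Hence $P_+\geqslant L$, $P_-\leqslant P_+$ and $P_0\leqslant C_3P_+$. The three conditions thus persist for all times, and $P_+$ blows up. This is a contradiction.
\end{proof}

\subsection{Step B. Arbitrary data}
We assume (H1). Then $G(y)=y$ and $\phi(y)=y^2/2-y^3/3$. Identity \eqref{Entropy} becomes, for every solution,
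\[
\ml E'(t)=-\|S(t)\|_2^2,\qquad\ml E:=\int_\R\eta\dd x=\int_\R\Big(\phi(r)+\phi(\ell)+\frac{m^2}{2\alpha}\Big)\dd x.
\]

\noindent\textbf{Substep B1.} \emph{Coercivity up to the dissipation.} We claim that on all of $\R^3$,
\begin{equation}\label{Coer}
|U|^2+r^4+\ell^4\lesssim\eta+CS^2.
\end{equation}
Since $f(r)+f(\ell)=S-m$ and $\alpha\leqslant1$, we have
\[
\eta+4S^2\geqslant\tfrac1{20}m^2+\eta_0,\qquad\eta_0:=\phi(r)+\phi(\ell)+\tfrac25\big(f(r)+f(\ell)\big)^2.
\]
The function $\eta_0$ is comparable to $r^2+\ell^2$ near the origin and to $r^4+\ell^4$ near infinity. So we only need $\eta_0>0$ away from the origin.

If $r,\ell\leqslant3/2$, this holds because $\phi\geqslant0$ there, with zeros only at $0$ and $3/2$. In the other cases we use the identity
\[
\phi(y)+\tfrac16f(y)^2=\tfrac16y^2(y-2)^2\geqslant0.
\]
If $r,\ell>3/2$, then $(f(r)+f(\ell))^2\geqslant f(r)^2+f(\ell)^2$, which suffices. If $r>3/2\geqslant\ell$, then $f(r)>3/4$ and $f(\ell)\geqslant-1/4$. Hence $f(r)+f(\ell)\geqslant\frac23f(r)$, and we conclude from $\frac25\cdot\frac49>\frac16$. The remaining case is symmetric.

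\medskip
\noindent\textbf{Substep B2.} \emph{Global solutions satisfy $\ml E\geqslant0$.} Where $\eta<0$, we have $\max\{r,\ell\}>3/2$, and \eqref{Coer} gives $-\eta\lesssim|r|^3+|\ell|^3\lesssim|S|^{3/2}$. The data are small in $X$ outside a large interval. By finite propagation speed and Proposition \ref{Prop_Small}(iii), the set $\{\eta<0\}$ thus lies in a cone $|x|\leqslant x_0+t$. H\"older's inequality yields
\[
-\ml E\lesssim(x_0+t)^{1/4}(-\ml E')^{3/4}.
\]
If $\ml E$ were negative at some time, this inequality would force it to reach $-\infty$ in finite time. Hence $\ml E\geqslant0$, and $D\leqslant\ml E(0)$ on $[0,\infty)$.

By \eqref{Coer}, $\int_t^{t+1}\|U\|_2^2\lesssim\ml E(0)$. On $[t,t+1]$, the $L^2$ norm of each component varies by at most $CD^{1/2}$. Therefore $\sup_t\|U(t)\|_2^2\lesssim\ml E(0)$.

\medskip
\noindent\textbf{Substep B3.} \emph{The uniform bound.} By Proposition \ref{Prop_Trans}, the integral of $|m|$ over a unit time interval on a line $x=q\pm t$ is at most $M_0:=C\ml E(0)^{1/2}$. On such a line, $y=r$ or $y=\ell$ satisfies
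\[
y'\geqslant f(y)-\tfrac14-|m|.
\]
If $y(t_0)\geqslant M_0+5$, then $y(t)\geqslant4+\frac12\int_{t_0}^ty^2$ on $[t_0,t_0+1]$, which is impossible. Hence $y<M_0+5$. The inequality $f(y)\geqslant-y$ gives a lower bound for $y$, and \eqref{m_eq} then bounds $m$.

\medskip
\noindent\textbf{Substep B4.} \emph{Decoupling at large times.} The functions $u_1:=f(r(t_0))$, $u_{-1}:=f(\ell(t_0))$ and $u_0:=m(t_0)$ are bounded in $L^2$, uniformly in $t_0$. For fixed $\Lambda$, integration along characteristics gives
\[
\Big\|\sum_{\lambda}u_\lambda(x-\lambda t)\Big\|_{L^2((0,\Lambda)\times\R)}\leqslant C_\Lambda\|S\|_{L^2((t_0,t_0+\Lambda)\times\R)}\to0\quad\mbox{as }t_0\to\infty.
\]
Fix $\lambda$, replace $x$ by $x+\lambda t$, and average over $t\in(0,\Lambda)$. By the Cauchy-Schwarz inequality, the averages of the other two terms are $O(\Lambda^{-1/2})$ uniformly in $x$. Thus $u_\lambda=o_{L^2}(1)+O_{L^\infty}(\Lambda^{-1/2})$. Since $\Lambda$ is arbitrary,
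\[
\sup_{x_0}\int_{|x-x_0|\leqslant2}|u_\lambda|\dd x\to0\quad\mbox{as }t_0\to\infty.
\]
Here $g_+=m+f(\ell)$ and $g_-=m+f(r)$. So Proposition \ref{Prop_Trans} shows that $U$ is $\frac18$-decoupled on some interval $[T_0,\infty)$. On this interval $r,\ell<9/8$ by Proposition \ref{Prop_Ric}(i), and Proposition \ref{Prop_Lyap} with $\theta=0$ bounds $N,D,I,J$. The proof of Theorem \ref{Thm_Apriori} is complete.

\section{Large-time profiles and the blow-up threshold}
\subsection{Main result and discussion on large-time profiles}
\begin{theorem}\label{Thm_Res}
Let $n=1$, assume (H1) or (H2), and let $U_0\in\ml O$. If the solution to \eqref{JMGT} does not blow up, then there are compact sets $E_\pm\subset\R$ such that, as $t\to\infty$,
\[
(\psi_t\mp c\psi_x)(t,q\pm ct)\to2a_*\one_{E_\pm}(q)\quad\mbox{for every }q\in\R\mbox{ and in }L^2(\R),
\]
and $\|(\tau\psi_{tt}-b\psi_{xx})(t)\|_2\to0$. If $E_+=E_-=\emptyset$, then $U(t)\to0$ in $X$.
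\end{theorem}

\begin{remark}
A nonempty set $E_\pm$ of measure zero describes a spike which loses its $L^2$ norm but keeps its height. Whenever $E_+\cup E_-\neq\emptyset$, one of the pointwise limits is discontinuous, and therefore $\|(\psi_t,\psi_x)(t)\|_{H^1}\to\infty$.
\end{remark}

In the proof we shift time so that $T_0=0$ in Theorem \ref{Thm_Apriori}. Space-time norms are taken over $(0,\infty)\times\R$.

\subsection{Step A. Emergence of the square waves}
Since $N<\infty$, the function $g_+$ is square integrable on each line $x=q+t$. By Proposition \ref{Prop_Ric}(iv), $r(t,q+t)\to\one_{E_+}(q)$ for some set $E_+$. Part (ii) of the same proposition shows that
\begin{equation}\label{E_plus}
E_+=\bigcap_{t\geqslant0}\{q:\ r(t,q+t)\geqslant7/8\}.
\end{equation}
This is an intersection of compact sets. We obtain $E_-$ in the same way.

Choose a smooth function $\Theta$ with $\Theta=0$ on $(-\infty,\frac1{16}]$ and $\Theta=1$ on $[\frac{15}{16},\infty)$. Since $I<\infty$, the set $\{r^*>\frac1{16}\}$ has finite measure. By dominated convergence, $\Theta(r(t,\cdot+t))\to\one_{E_+}$ in $L^2$, and similarly for $\ell$. We put
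\[
\tilde r:=r-\Theta(r),\qquad\tilde\ell:=\ell-\Theta(\ell),\qquad\widetilde U:=(\tilde r,\tilde\ell,m).
\]
Dominated convergence also gives $\|\tilde r(t)\|_4+\|\tilde\ell(t)\|_4\to0$. Our goal is now $\|\widetilde U(t)\|_2\to0$.

\subsection{Step B. Decay of the remainder}
\noindent\textbf{Substep B1.} \emph{Equations for the remainder.} Let $\Omega$ be the set of points $(t,x)$ where $r$ or $\ell$ has distance at least $\frac1{16}$ from $\{0,1\}$. It has finite measure since $J<\infty$. Outside $\Omega$ we have $|\tilde r|,|\tilde\ell|\leqslant\frac1{16}$. Moreover,
\begin{equation}\label{Rem_Eq}
\tilde r_t+\tilde r_x=S+F_1,\qquad\tilde\ell_t-\tilde\ell_x=S+F_2,\qquad m_t=-\alpha S,
\end{equation}
where $F_1=-\Theta'(r)S$ and $F_2=-\Theta'(\ell)S$. These two functions vanish outside $\Omega$, so they belong to $L^1_{t,x}\cap L^2_{t,x}$.

With $Q(y,z):=y^2+z^2+2\theta yz$ and $\widetilde Q:=Q(\tilde r,\tilde\ell)$, we claim that
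\begin{equation}\label{S_tilde}
\widetilde S:=m-\tilde r-\tilde\ell+\widetilde Q\in L^2_{t,x}.
\end{equation}
Indeed, $\widetilde S=S$ where $r,\ell\leqslant\frac1{16}$. Since $|\tilde r|\lesssim|f(r)|$, we always have $|\widetilde S|\lesssim|S|+|\ell|+|m|$. The integral of $\ell^2+m^2$ over $\{r>\frac1{16}\}$ is at most $N^2|\{r^*>\frac1{16}\}|$. The set $\{\ell>\frac1{16}\}$ is treated symmetrically.

\medskip
\noindent\textbf{Substep B2.} \emph{Dissipation of all components.} Let $\ml K:=(1-\partial_x^2)^{-1}$ and $[u,w]:=\langle(1-\ml K)u,w\rangle_{L^2}$. Then
\[
[u]^2:=[u,u]=\frac14\iint\mathrm e^{-|h|}|u(x+h)-u(x)|^2\dd x\dd h,
\]
and both $\|\partial_x\ml Ku\|_2$ and $\|u-\ml Ku\|_2$ are at most $[u]\leqslant\|u\|_2$.

Put $Y^2:=\int_0^T[\widetilde U]^2\dd t$. Let $u,w$ be two components in \eqref{Rem_Eq}, with speeds $\lambda\neq\lambda'$ and right-hand sides $F_u,F_w$. Then
\[
\frac{\mathrm d}{\mathrm dt}\langle\partial_x\ml Ku,w\rangle=(\lambda-\lambda')[u,w]-\langle F_u,\partial_x\ml Kw\rangle+\langle\partial_x\ml Ku,F_w\rangle,
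\]
so $|\int_0^T[u,w]\dd t|\lesssim1+Y$. Expanding $[m-\tilde r-\tilde\ell]^2$ and using \eqref{S_tilde}, we get
\[
Y^2\leqslant2\int_0^T[\widetilde Q]^2\dd t+C(1+Y).
\]
On the square $|y|,|z|\leqslant\frac1{16}$, both partial derivatives of $Q$ are bounded by $\frac14$. The difference formula for $[\,\cdot\,]^2$ therefore gives $\int_0^T[\widetilde Q]^2\dd t\leqslant\frac18Y^2+C|\Omega|$. Hence $Y$ is bounded independently of $T$.

Thus $[\widetilde U]^2$ is integrable in time. By \eqref{Rem_Eq}, so is its derivative, and consequently $[\widetilde U(t)]\to0$. For $W:=\ml K\widetilde U$ we conclude that
\begin{equation}\label{W_est}
W_x,\ \ \widetilde U-W,\ \ \widetilde Q-\ml K\widetilde Q\in L^2_{t,x},\qquad W\in L^6_{t,x},\qquad\|W(t)\|_\infty\to0.
\end{equation}
The last two properties follow from $\|W\|_\infty^2\lesssim\|W\|_2\|W_x\|_2$.

\medskip
\noindent\textbf{Substep B3.} \emph{The long waves.} Let $\rho:=\tilde r+\tilde\ell+2m/\alpha$ and $v:=\tilde r-\tilde\ell$. We have $1+2/\alpha=c^2$ and $1-c^{-2}=\beta$. Therefore \eqref{Rem_Eq} and \eqref{S_tilde} give
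\begin{equation}\label{Cons}
\rho_t+v_x=F_1+F_2,\qquad v_t+(\tilde r+\tilde\ell)_x=F_1-F_2,\qquad\tilde r+\tilde\ell=c^{-2}\rho+\beta(\widetilde Q-\widetilde S).
\end{equation}
Hence the functions $w_\pm:=\ml K(c^{-1}\rho\pm v)$ satisfy
\[
\partial_tw_\pm\pm c^{-1}\partial_xw_\pm\pm\beta\partial_x\ml K(\widetilde Q-\widetilde S)\in L^1_{t,x}.
\]
By \eqref{Cons}, $W$ is a linear function of $w=(w_+,w_-)$ and $\ml K(\widetilde Q-\widetilde S)$. By \eqref{W_est}, the latter function equals $Q(\ml K\tilde r,\ml K\tilde\ell)$ modulo $L^2_{t,x}$. We substitute the first relation into the second and use $|W|^3\in L^2_{t,x}$. This gives
\[
\beta\ml K(\widetilde Q-\widetilde S)=\ml Q(w)\quad\mbox{modulo }L^2_{t,x},
\]
with a quadratic form $\ml Q$. Proposition \ref{Prop_App} in the appendix now yields $\|w(t)\|_2\to0$.

By Step A, $\|\widetilde Q(t)\|_2\to0$. Also $\widetilde S$ and $\widetilde U-W$ belong to $L^2_{t,x}$. It follows that $\int_t^{t+1}\|\widetilde U\|_2^2\to0$, and then \eqref{Rem_Eq} gives $\|\widetilde U(t)\|_2\to0$. The two square waves eventually have disjoint supports, so $\|S(t)\|_2\to0$ as well.

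Finally, let $E_\pm=\emptyset$. Then finitely many of the sets in \eqref{E_plus} have empty intersection. By Proposition \ref{Prop_Ric}(ii), $r<\frac{15}{16}$ everywhere for large $t$. By Proposition \ref{Prop_Trans}, the integrals of $|g_+|$ over unit time intervals tend to zero, uniformly in $q$. The equation $y'=-(1-y)y+g_+$ then gives $\|r(t)\|_\infty\to0$. The same holds for $\ell$, and for $m$ by \eqref{m_eq}. This completes the proof of Theorem \ref{Thm_Res}.

\subsection{The threshold between decay and blow-up}
Theorem \ref{Thm_Res} divides $\ml O$ into three sets: the set $\ml B$ of data leading to blow-up, the set $\ml D$ of data with $U(t)\to0$ in $X$, and the set $\ml T$ of data with $E_+\cup E_-\neq\emptyset$.

\begin{theorem}\label{Thm_Threshold}
Let $n=1$.
\begin{description}
\item[(i)] Let $\|U_0\|_\infty<K$ and $\|U_0\|_2<\varepsilon(K,\nu)$. Then
\begin{align*}
\sup(\psi_1+c|\psi_0'|)\leqslant2a_*(1-\nu)\quad&\Longrightarrow\quad U_0\in\ml D,\\
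\sup(\psi_1+c|\psi_0'|)\geqslant2a_*(1+\nu)\quad&\Longrightarrow\quad U_0\in\ml B.
\end{align*}
\item[(ii)] Under (H1) or (H2), the sets $\ml B$ and $\ml D$ are open, and $\ml T$ is the boundary of $\ml B$ in $\ml O$. In particular, $\ml B\cup\ml D$ is open and dense in $\ml O$, and every continuous path in $\ml O$ from $\ml D$ to $\ml B$ meets $\ml T$.
\end{description}
\end{theorem}
\begin{proof}
Part (i) follows from Proposition \ref{Prop_Small} and Theorem \ref{Thm_Res}. It shows that all data near the origin of $X$ lead to decay, so $\ml D$ is open by continuous dependence. A solution which blows up exceeds the locally uniform bound of Theorem \ref{Thm_Apriori}. So do nearby solutions, and therefore $\ml B$ is open.

It remains to approximate a given $U_0\in\ml T$ by data in $\ml B$. We may assume that $q\in E_+$. Fix a small $\kappa>0$ and a function $\zeta\in C_c^\infty$ with $\zeta(0)=1$. Let $U^j$ be the solution obtained by adding $\kappa\zeta(j(x-q))$ to $r(0,x)$.

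Suppose that all $U^j$ are global. They are then uniformly bounded by Theorem \ref{Thm_Apriori}, and Gronwall's inequality gives $U^j\to U$ in $C([0,T],L^2)$ for every $T$. Proposition \ref{Prop_Trans}, applied to the differences, shows that $(\ell^j,m^j)\to(\ell,m)$ in $L^1_{\mathrm{loc}}$ on the line $x=q+t$. On this line, a subsequence of $r^j-r$ therefore converges to a bounded solution of
\[
z'=z^2+(2r-1+2\theta\ell)z,\qquad z(0)=\kappa.
\]
But $r\to1$ and $\ell\in L^2$ on the line, so $z$ is unbounded. Hence some $U^j$ blows up, and its data have distance $O(\kappa)$ from $U_0$.
\end{proof}

\section{Smooth non-decaying solutions in all dimensions}
\subsection{Main result on non-decaying solutions}
\begin{theorem}\label{Thm_Exist}
Let $\tau,\delta,k>0$ be arbitrary.
\begin{description}
\item[(i)] Let $n=1$. There is $h_0>0$ such that for every compact set $E\subset(0,h_0)$ there are data $\psi_0,\psi_1,\psi_2\in C_c^\infty(\R)$, satisfying (H2), whose solution is global with $E_+=E$ and $E_-=\emptyset$.
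\item[(ii)] Let $n\geqslant2$. There are radial data $\psi_0,\psi_1,\psi_2\in C_c^\infty(\R^n)$ and $R_0>0$ such that the solution to \eqref{JMGT} is global and smooth, $(\psi_t,\nabla\psi)$ is bounded and tends to zero in $L^2(\R^n)$, and
\[
\psi_t(t,x)\to a_*\quad\mbox{on }|x|=R_0+ct\mbox{ as }t\to\infty.
\]
\end{description}
\end{theorem}

On each outgoing characteristic, one solution of the Riccati equation separates decay from blow-up. The idea is to prescribe the relative distance of the data from this solution, and to find the data themselves by a fixed point argument.

\subsection{Step A. Construction near the front}
For $n\geqslant2$ we consider radial functions. We let $x$ be the rescaled radius and replace $\psi_{xx}$ by $\Delta\psi$ in the definition of $S$. Write $x=x_0+t+q$, with $x_0=0$ if $n=1$ and $x_0$ large otherwise. In the coordinates $(t,q)\in[0,\infty)^2$, the equation becomes
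\begin{equation}\label{Front}
r_t=S_1,\qquad\ell_t-2\ell_q=S_1,\qquad m_t-m_q=-\alpha S,\qquad S_1:=S+\mu(\ell-r).
\end{equation}
Here $\mu:=(n-1)/(2x)$, which means $\mu=0$ for $n=1$.

Let $h\leqslant1$, let $E\subset(0,h)$ be compact and nonempty, and let $P\geqslant1$. We take a regularized distance $\varrho$ to $E$. This function is smooth off $E$, is comparable to $\operatorname{dist}(\cdot,E)$, and satisfies $|\varrho^{(j)}|\lesssim\varrho^{1-j}$ \cite[Chapter VI]{St}. Choose a smooth function $d:\R\to[0,1]$ which vanishes exactly on $E$, equals $\exp(-\varrho^{-1/P})$ near $E$, and equals $1$ outside a compact subset of $(0,h)$. Then
\begin{equation}\label{d_est}
|d^{(j)}|\leqslant C_j\,d\,(1+|\ln d|)^{C_j}.
\end{equation}

\noindent\textbf{Substep A1.} \emph{The fixed point.} Fix a small absolute constant $\varepsilon_1$, and take $x_0$ so large that $\mu\leqslant\varepsilon_1$. Consider the continuous functions $V=(\ell,m)$ with $|V|\leqslant\varepsilon_1$ which vanish for $q\geqslant h$. They form a complete metric space for the norm $\|V\|_*:=\sup\mathrm e^{-t/2}|V|$.

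Given $V$, the equation
\[
\gamma(t,q)=-\int_t^\infty\mathrm e^{t-t'}\big(\gamma^2+(2\theta\ell-\mu)(1+\gamma)+m+f(\ell)+\mu\ell\big)(t',q)\dd t'
\]
has a unique solution with $|\gamma|\leqslant\frac1{16}$, by contraction. The map $V\mapsto\gamma$ is Lipschitz for $\|\cdot\|_*$, and $\Gamma:=1+\gamma$ solves the first equation in \eqref{Front}. We put
\[
a:=1+2\gamma+2\theta\ell-\mu\in[\tfrac12,\tfrac32],\qquad Y:=\Gamma(0,q)\int_0^t\exp\Big(\int_0^{t'}a\Big)\dd t',\qquad Z:=\frac{d\,Y_t}{1+d\,Y}.
\]
Then $Z_t=aZ-Z^2$. Hence $r:=\Gamma-Z$ also solves the first equation in \eqref{Front}, with initial value
\[
r(0,q)=(1-d(q))\Gamma(0,q).
\]
In particular, $r=0$ for $q\geqslant h$. From $Y_{tt}=aY_t$ we get $\frac12Y\leqslant Y_t-\Gamma(0,q)\leqslant\frac32Y$, and thus
\begin{equation}\label{Z_est}
\frac{d\,Y}{2(1+d\,Y)}\leqslant Z\leqslant\frac32,\qquad\mathrm e^{t/2}-1\leqslant Y\lesssim\mathrm e^{3t/2}.
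\end{equation}
If $V$ is replaced by $\bar V$, then $\ln Y_t$ and $\ln(1+d\,Y)$ change by at most $C\mathrm e^{t/2}\|V-\bar V\|_*$. Since $Z$ is bounded, the map $V\mapsto r$ is Lipschitz for $\|\cdot\|_*$, uniformly in $d$.

Now we define
\begin{equation}\label{Iter}
\ell^{\mathrm{new}}:=\int_0^tS_1(t-t',q+2t')\dd t',\qquad m^{\mathrm{new}}:=-\alpha\int_0^tS(t-t',q+t')\dd t'.
\end{equation}
The integrands are bounded and vanish for $t'\geqslant h$. So for small $h$, independent of $d$, this is a contraction of our space into itself. Its fixed point solves \eqref{Front} with $\ell=m=0$ at $t=0$.

\medskip
\noindent\textbf{Substep A2.} \emph{Smoothness.} We iterate \eqref{Iter}, starting from $V=0$. Call a sequence of functions \emph{$j$-tame} if its derivatives of order at most $j$ are uniformly bounded by $C(1+t)^C$ for some $C$. The estimates below show that each iterate is smooth. We prove by induction that the sequence of iterates is $j$-tame for every $j$.

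Suppose that $V$ is $j$-tame. A derivative $u$ of $\gamma$ solves $u_t=au+F$, where $F$ involves only lower derivatives of $\gamma$ and derivatives of $V$ and $\mu$. As one sees from difference quotients, $u$ is the solution obtained by integrating from $t=\infty$. Since $a\geqslant\frac12$, it follows that $\gamma$ is $j$-tame.

The derivatives of $Y$ and $Y_t$ up to order $j$ are then $O((1+t)^C(1+Y))$. The derivatives of $Z$ are polynomials in the derivatives of $d\,Y$ and $d\,Y_t$, each divided by $1+d\,Y$. By \eqref{d_est} and \eqref{Z_est}, each such quotient is bounded by
\[
C(1+t)^C(1+|\ln d|)^C\min\{1,d\,\mathrm e^{3t/2}\}\lesssim(1+t)^{2C}.
\]
Hence $r$, $S$ and $S_1$ are $j$-tame.

Since $r_t=S_1$, we have
\begin{equation}\label{Top}
|\partial_t^{j+1}S|+|\partial_t^{j+1}S_1|\leqslant C_0|\partial_t^{j+1}V|+\mbox{terms of order at most }j,
\end{equation}
where $C_0$ does not depend on $j$. We differentiate \eqref{Iter} $j+1$ times in $t$. The boundary terms have order at most $j$, and the top-order term carries a factor $CC_0h\leqslant\frac12$. So the iterates of $\partial_t^{j+1}V$ obey a uniform polynomial bound. The remaining derivatives of order $j+1$ are controlled through
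\[
2\ell^{\mathrm{new}}_q=\ell^{\mathrm{new}}_t-S_1,\qquad m^{\mathrm{new}}_q=m^{\mathrm{new}}_t+\alpha S.
\]
This closes the induction, and the fixed point is smooth.

\subsection{Step B. Proof for one dimension}
For $E=\emptyset$ we take zero data. Otherwise let $r_1:=r(0,\cdot)\in C_c^\infty((0,h))$, and set
\[
U_0(x):=\big(r_1(x)-r_1(x+h),\,0,\,0\big).
\]
The first component has mean zero, so $U_0$ comes from data $\psi_j\in C_c^\infty$. For small $h$ it satisfies (H2) with $K=3$.

In the region $x\geqslant t$, the solution agrees with that of Step A, so $r\leqslant\frac{17}{16}$ there. As long as $r,\ell\leqslant\frac98$, Propositions \ref{Prop_Small}(i) and \ref{Prop_Ric}(ii) give $\ell<\frac{15}{16}$ everywhere and $r<\frac{15}{16}$ for $x<t$. Hence the level $\frac98$ is never reached. The solution is global, $E_-=\emptyset$, and $E_+\subset[0,\infty)$.

For $q\in E$ we have $r=\Gamma\geqslant\frac{15}{16}$ on the corresponding characteristic. For all other $q\geqslant0$, estimate \eqref{Z_est} gives $\limsup r\leqslant\frac9{16}$. Thus $E_+=E$.

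\subsection{Step C. Proof for higher dimensions}
We take $E=\{h/2\}$ and choose $P$ large in terms of $n$.

\medskip
\noindent\textbf{Substep C1.} \emph{The wake decays rapidly.} Let $v(t):=\sup_{t'\leqslant t}\mathrm e^{-(t-t')/8}\|V(t')\|_\infty$. Suppose that $t$ is large and $d(q)\geqslant\mathrm e^{-t/8}$. Then \eqref{Z_est} gives $r(t',q)\leqslant\frac58$ for $t'\geqslant t/2$. In the equation
\[
r_t=-(1-r+\mu-2\theta\ell)r+O(|V|),
\]
the coefficient in parentheses is then at least $\frac14$. Hence $|r(t,q)|\lesssim\mathrm e^{-t/8}+v(t)$.

The remaining values of $q$ have measure $O(t^{-P})$. By \eqref{Iter},
\[
\|V(t)\|_\infty\leqslant C_d(1+t)^{-P}+Chv(t),
\]
with $C$ independent of $d$ and $h$. For small $h$ we obtain
\begin{equation}\label{Wake}
\|V(t)\|_\infty+\int_0^h|r(t,q)|\dd q\lesssim(1+t)^{-P}.
\end{equation}
In particular $\gamma\to0$, so $r+\ell\to1$ at $q=h/2$.

Let $\psi^{\mathrm f}$ be the corresponding smooth solution to the JMGT equation in $\{q\geqslant0\}$, normalized to vanish for $q\geqslant h$. By \eqref{Wake}, $\psi^{\mathrm f}=O(t^{-P})$.

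All pure $t$-derivatives of $(r,V)$ are bounded. This follows by induction from \eqref{Iter} and \eqref{Top}, because the lower-order terms in \eqref{Top} contain only $t$-derivatives. Choose $q_1>0$ with $d=1$ on $[0,q_1]$. In this strip $r(0,q)=0$, so $r=O(\varepsilon_1)$ and $\partial S_1/\partial r\leqslant-\frac12$. Induction on the number of $q$-derivatives shows that all derivatives are bounded in the strip. Indeed, those of $V$ are given by \eqref{Front}, and those of $r$ solve stable linear equations in $t$ with bounded sources. By interpolation, all derivatives of $\psi^{\mathrm f}$ are $O(t^{-P/2})$ for $0\leqslant q\leqslant q_1$.

\medskip
\noindent\textbf{Substep C2.} \emph{Filling in the interior.} We use the estimates of Chen and Takeda \cite[Theorem 3.1 and Sections 3.2--3.4], with $s=n$. Let
\[
\ml A_s:=(H^{s+2}\cap L^1)\times(H^{s+1}\cap L^1)\times(H^s\cap L^1).
\]
They introduce a norm $\|\cdot\|_{X_s}$ on functions in $\bigcap_{j=0}^2C^j([0,\infty),H^{s+2-j})$. It is a sum of Sobolev seminorms with power or logarithmic weights in time, and it forces $(\psi_t,\nabla\psi)$ to decay in $H^{s+1}$. For data of size $\epsilon$ in $\ml A_s$, they prove that the linear solution has $X_s$ norm $O(\epsilon)$, and that the Duhamel integral $\ml N$ of the nonlinearity satisfies
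\[
\|\ml N\psi\|_{X_s}\lesssim\epsilon^2+\|\psi\|_{X_s}^2,\qquad\|\ml N\psi-\ml N\bar\psi\|_{X_s}\lesssim\|\psi-\bar\psi\|_{X_s}\big(\|\psi\|_{X_s}+\|\bar\psi\|_{X_s}\big).
\]
By their linear estimate, the Duhamel integral of an external source $F$ has $X_s$ norm at most $C\int_0^\infty(1+t)^{C_n}\|F(t)\|_{H^s\cap L^1}\dd t$. If this quantity and $\epsilon$ are small, the contraction principle gives a global solution to the forced equation.

Choose smooth cut-off functions $\chi_0(q)$ and $\chi_1(q)$ with
\begin{align*}
\chi_0&=0\ \mbox{ for }q\leqslant q_1/8,&\chi_0&=1\ \mbox{ for }q\geqslant q_1/4,\\
\chi_1&=1\ \mbox{ for }q\leqslant q_1/2,&\chi_1&=0\ \mbox{ for }q\geqslant3q_1/4.
\end{align*}
In $\{q>0\}$, the function $\chi_1\psi^{\mathrm f}$ solves the JMGT equation with a source $F$ supported in $q_1/2\leqslant q\leqslant3q_1/4$. We extend $F$ by zero. On $[T,\infty)\times\R^n$ we solve the equation with this source and with the Cauchy data of $\chi_0\chi_1\psi^{\mathrm f}$ at time $T$. The shell $0\leqslant q\leqslant q_1$ has volume $O(t^{n-1})$. So for large $P$ and $T$, Substep C1 provides the required smallness, and we get a global solution $\Psi$.

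The unknowns $(\Psi_t,\nabla\Psi,m)$ satisfy a semilinear symmetric hyperbolic system with maximal speed $c$, and they are bounded. Hence $\Psi$ is smooth, and by finite propagation speed it equals $\chi_1\psi^{\mathrm f}$ for $q\geqslant q_1/4$. We may therefore define
\[
\psi:=\Psi\quad\mbox{for }q\leqslant q_1/2,\qquad\psi:=\psi^{\mathrm f}\quad\mbox{for }q\geqslant q_1/4.
\]
This is a smooth solution to the unforced equation, with radial compactly supported data at time $T$. Its first derivatives are bounded. They tend to zero in $L^2$ by the $X_s$ bound and \eqref{Wake}. On the cone $q=h/2$ we have $\psi_t=a_*(r+\ell)\to a_*$. A shift in time completes the proof of Theorem \ref{Thm_Exist}.

\section{Final remarks: Remaining questions}
For $\theta\neq0$, our classification does not cover data which are large in $L^2$. The obstacle is the term $SR$ in \eqref{Entropy}, and we do not know whether other global behaviors occur in that case. For $n\geqslant2$ we have constructed non-decaying solutions but have not classified them. A spike which also concentrates in the transversal directions is subject to diffraction, and this effect has no counterpart in \eqref{Sys}. Finally, Theorem \ref{Thm_Res} gives no rate. For integrable data it is natural to ask whether the remainder is described by diffusion-waves of Burgers type.

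\appendix
\section{A decay criterion for long waves}
\begin{prop}\label{Prop_App}
Let $\sigma>0$ and let $\ml Q$ be a quadratic form. Let $w=(w_+,w_-)$ belong to $C([0,\infty),H^1)\cap C^1([0,\infty),L^2)$, be bounded in $H^1$, and solve
\[
\partial_tw_\pm\pm\sigma\partial_xw_\pm\pm\partial_x\ml Q(w)=\partial_xp_\pm+F_\pm.
\]
Assume that $w_x,p_\pm\in L^2_{t,x}$, $F_\pm\in L^1_{t,x}\cap L^2_{t,x}$ and $\|w(t)\|_\infty\to0$. Then $\|w(t)\|_2\to0$.
\end{prop}
\begin{proof}
By symmetry it suffices to treat $w_+$. Write $\ml Q=\kappa_1w_+^2+\kappa_2w_+w_-+\kappa_3w_-^2$. We remove the transversal interactions by a quadratic change of unknown and a weight:
\[
z:=w_++\frac{\kappa_2w_+w_-+\kappa_3w_-^2}{2\sigma},\qquad\omega:=1-\frac{\kappa_2w_-}{2\sigma}.
\]
Let $\simeq$ denote equality up to terms $B_\pm(w)(\partial_xp_\pm+F_\pm)$, where $B_\pm$ are Lipschitz on the range of $w$. Then
\begin{align*}
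(\partial_t+\sigma\partial_x)z&\simeq-(2\kappa_1z+\kappa_2w_-)z_x+O(|w|^2|w_x|),\\
(\partial_t+\sigma\partial_x)\omega&\simeq-\kappa_2\partial_xw_-+O(|w||w_x|).
\end{align*}
For $\lambda>0$, let $H(z):=z^2/2$ if $|z|\leqslant\lambda$, and $H(z):=\lambda|z|-\lambda^2/2$ otherwise. Since $H(0)=H'(0)=0$ and $|H''|\leqslant1$, we have, uniformly in $\lambda$,
\[
(\partial_t+\sigma\partial_x)\big(\omega H(z)\big)\simeq-2\kappa_1zH'(z)z_x-\kappa_2\partial_x\big(w_-H(z)\big)+O(|w|^3|w_x|).
\]
The first two terms on the right are $x$-derivatives. Integrating by parts in the terms with $\partial_xp_\pm$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int\omega H(z)\dd x\leqslant e(t):=C\int\big(|w|^3|w_x|+|p||w_x|+|F|\big)\dd x.
\]
The function $e$ does not depend on $\lambda$. It is integrable, because $\|w\|_6^6\lesssim\|w\|_2^4\|w_x\|_2^2$. For large $t$ we have $|z|\leqslant\lambda$ and $\omega\geqslant\frac12$. Thus, for every $T$,
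\[
\limsup_{t\to\infty}\|z(t)\|_2^2\lesssim\int H(z(T,x))\dd x+\int_T^\infty e(t)\dd t.
\]
We let $\lambda\to0$ and then $T\to\infty$. This gives $\|z(t)\|_2\to0$, and the claim follows from $w_+=z+O(|w|^2)$.
\end{proof}

\end{document}
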